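\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\bonds}{\mathbf B}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\hk}{\mathfrak p}
\newcommand{\OO}{\mathfrak O_\alpha}
\newcommand{\Om}{\Omega^1_\alpha}
\newcommand{\NL}{\mathcal N}
\newcommand{\good}{\mathcal E_\varepsilon}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\SYM}{\mathrm{SYM}}
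\newcommand{\ren}[1]{\llbracket #1\rrbracket}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ReTr}{Re\,Tr}
\DeclareMathOperator{\dive}{div}

\title[Invariance of the 2D Yang--Mills measure]{A short proof that the 2D Yang--Mills measure is invariant for its Langevin dynamic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chevyrev and Shen that, for every compact connected structure group, the Yang--Mills measure of the trivial bundle over the two-dimensional torus is the unique invariant measure of the renormalised Langevin dynamic, is reversible, and has full support. We approximate by a lattice dynamic, as they do. A single commutator estimate replaces discrete regularity structures. The mass renormalisation is identified by a first-order expansion of one Wilson loop around a flat connection, and no renormalisation constant is computed. The argument needs neither rough paths nor the general strong Feller and support theorems for singular SPDEs.
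\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a new proof that the Yang--Mills (YM) measure of the trivial $G$-bundle over $\T^2=\R^2/\Z^2$ is invariant for its Langevin dynamic. Here $G$ is any compact connected Lie group, and its Lie algebra $\g$ carries an invariant inner product. A connection is a $\g$-valued $1$-form $A=(A_1,A_2)$, with curvature $F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]$. The YM measure is meant to be $\exp(-\int|F_{12}|^2)\,\dd A$, taken modulo the gauge transformations $A^g=gAg^{-1}-(\dd g)g^{-1}$. It has a rigorous definition as the law of a family of random holonomies \cite{Dri,Sen,Lev}.

After adding a DeTurck term and mollifying the space-time white noise $\xi$, the Langevin equation becomes
\begin{equation}\label{eq:SYM}
\partial_tA_i=\Delta A_i+\sum_j\big[A_j,2\partial_jA_i-\partial_iA_j+[A_j,A_i]\big]+\bar CA_i+\chi^\delta*\xi_i .
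\end{equation}
Chandra, Chevyrev, Hairer and Shen \cite{CCHS} proved that its solutions converge locally in time as $\delta\to0$. For a particular operator $\bar C$, the limit induces a Markov process $X$ on gauge orbits. They conjectured that the YM measure is invariant for $X$, and Chevyrev and Shen \cite{CS} proved this. Their result is Theorem~\ref{thm:main} below.

Our proof takes from \cite{CCHS} and \cite{Lev} the constructions of the objects in the statement. Apart from these it uses standard facts about heat kernels, Young integrals and Gaussian processes. It uses no result of \cite{CS}.

\subsection{Difficulties and method}

We keep the outline of \cite{CS}. A reversible lattice dynamic is shown to converge up to an unknown mass term, gauge covariance determines that term, and moment bounds in a good gauge allow one to run Bourgain's argument \cite{Bou}. The steps are carried out differently.

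\smallskip
1. \emph{The noise.} In logarithmic coordinates the lattice noise is multiplicative. Its leading correction $\e[A,\xi]$ is singular, and is responsible for many of the trees in \cite{CS}. But only the law of the diffusion matters, and in normal coordinates a metric is Euclidean up to second order. With the symmetric square root of the covariance, the correction is $O(\e^2A^2)\xi$, which a crude bound removes (Section~\ref{sec:lattice}).

\smallskip
2. \emph{The singular products.} Write $A=\Psi+u$ with $\Psi$ Gaussian, as in \cite{DPD}. After summation by parts the only problematic product is $\Psi\nabla u$, and both of its factors have regularity just below $0$. We substitute the equation for $\nabla u$ once and close the estimates with one commutator bound. This is an elementary form of the paracontrolled method of \cite{GIP}, which was applied to \eqref{eq:SYM} in \cite{BC}. It works on the lattice and in the continuum at once, and does not need the coefficients of the nonlinearity (Sections~\ref{sec:solution} and~\ref{sec:convergence}).

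\smallskip
3. \emph{The mass.} In \cite{CS} the mass is shown to be bounded by computation, and is then identified by a second-order expansion of a Wilson loop around $A=0$, where its derivative may vanish. We expand around a non-zero flat connection, where first order is enough. The same expansion rules out a divergent mass (Section~\ref{sec:identification}).

\smallskip
4. \emph{The moment bounds.} The local theory needs only a bound on line integrals of the initial condition, and the dynamic supplies the remaining regularity. We obtain this bound from a variant of the dyadic gauge of \cite{Che}, using only the holonomies of rectangles. No variation norms enter (Section~\ref{sec:gauge}).

\smallskip
5. \emph{Long times.} We prove that the transition kernel at time $T$ is symmetric up to $O(T^2)$ in total variation, and then telescope. The dynamic is never restarted in a new gauge. Uniqueness and full support follow from two shifts of the noise, in place of \cite{HM,HS} (Section~\ref{sec:invariant}).

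\subsection{Related works and scope}

To our knowledge, \cite{CS} contains the only earlier proof of Theorem~\ref{thm:main}. Bringmann, Cao, Hairer and Zhao \cite{BCHZ} recently proved global existence and unique ergodicity for the non-Abelian YM--Higgs dynamic, which includes pure YM. Their proof rests on a covariant paracontrolled calculus, and it takes the invariant measure as the definition of the field theory. The main point here is that the invariant measure is the one of \cite{Lev}. Other gauge-fixed representations of the YM measure are constructed in \cite{CKM,DN}. The Abelian lattice dynamic in three dimensions is treated in \cite{CQS}, and \cite{CS3} proves uniqueness of the gauge-covariant mass in three dimensions by a short-time argument related to ours.

The article \cite{CS} also proves universality over a class of lattice actions and a decomposition of the measure around the free field. We do not revisit those results.

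\section{Main result and preliminaries}

\subsection{Notation}

We regard $G$ as a group of unitary matrices. Let $\Lambda_N\subset\T^2$ be the lattice of mesh $\e=2^{-N}$ and let $\bonds_N$ be its set of bonds $(x,x+\e e_i)$. For $U\in G^{\bonds_N}$ we set $U(y,x)=U(x,y)^{-1}$ and write $U(\ell)$ for the ordered product along a path $\ell$. Gauge transformations act by $U^g(x,y)=g(x)U(x,y)g(y)^{-1}$.

A lattice $1$-form is a map $A\colon\Lambda_N\to\g^2$, where $A_i(x)$ is attached to the bond $(x,x+\e e_i)$. It defines a gauge field $e^{\e A}$ and line integrals $A(\ell)=\e\sum_{b\subset\ell}A(b)$. Each site has mass $\e^2$, $\nabla$ denotes the forward difference quotients, and $\Delta$ is the lattice Laplacian. The value $\e=0$ refers to $\T^2$, with the usual derivatives and integrals. Implicit constants never depend on $\e$. For every $\e\ge0$ we set
\[
|A|_{\gr}=\sup_\ell|\ell|^{-4/5}|A(\ell)|,
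\]
where $\ell$ runs over axis-parallel segments of length at most $1$. On the lattice,
\begin{equation}\label{eq:inverse}
|A|_{\gr}\le|A|_\infty\lesssim\e^{-1/5}|A|_{\gr}.
\end{equation}
For a continuum form $A$, we let $\pi_\e A$ be the lattice form with the same integrals over bonds.

\begin{notation}\label{not:product}
A \emph{shift} is a translation by $\e j$ for a fixed $j\in\Z^2$, so that shifts are trivial when $\e=0$. A product of fields, such as $A\nabla A$ or $A^3$, denotes a finite sum of $G$-equivariant multilinear maps applied to shifts of the factors. The maps and the vectors $j$ do not depend on $\e$. A \emph{shift operator} is a linear combination of a fixed finite set of shifts with equivariant coefficients in $L(\g^2,\g^2)$, which may depend on $\e$.
\end{notation}

\subsection{The Yang--Mills measure}

The universal cover of $G$ is $\tilde G=\z\times L$, where $\z$ is the centre of $\g$ and $L$ is compact and simply connected. Let $\Pi$ be the kernel of $\tilde G\to G$, let $|x|$ be the distance from $x$ to the identity, and let $\hk_t$ be the kernel of $e^{t\Delta/4}$ on $\tilde G$. The lattice YM measure $\mu_N$ of the trivial bundle \cite[Sec.~2]{Lev} has the smooth, positive, gauge-invariant density
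\begin{equation}\label{eq:density}
\rho(U)\propto\sum_{(z_p)}\prod_p\hk_{\e^2}\big(\tilde U(\partial p)z_p\big)
\end{equation}
with respect to Haar measure on $G^{\bonds_N}$. Here $p$ runs over the positively oriented plaquettes, $\tilde U$ is any lift of $U$, and the sum is over $z_p\in\Pi$ with $\prod_pz_p=1$.

A \emph{dyadic loop} is a loop in some $\Lambda_N$ based at $0$. Let $\mathcal H$ be the compact metrisable space of $G$-valued functions on dyadic loops, modulo simultaneous conjugation. The measures $\mu_N$ are consistent under subdivision \cite{Lev}, and so define a law $\hat\mu$ on $\mathcal H$. This is the YM measure, seen as a process indexed by loops. A \emph{cylinder function} is a continuous function on $\mathcal H$ that depends on finitely many loops.

We use two classical properties of $\hk_t$ for $t\le1$. First \cite{BA,Lud}, for $X$ near $0$,
\begin{equation}\label{eq:hk}
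\log\hk_t(e^X)=\log\hk_t(1)-|X|^2/t+r_t(X),
\end{equation}
where $r_t$ is even and each of its derivatives is bounded uniformly in $t$. Second \cite{VSC}, there is $c>0$ such that
\begin{equation}\label{eq:gauss}
\hk_t(x)+t^{1/2}|\nabla\hk_t(x)|\lesssim t^{-\dim\g/2}e^{-c|x|^2/t}.
\end{equation}

\subsection{The Langevin dynamic}

Fix $\alpha\in(\frac45,1)$ and a non-anticipative mollifier $\chi$, with parabolic rescalings $\chi^\delta$. Let $\Om$ be the completion of the smooth $1$-forms under
\[
|A|_\alpha=\sup_\ell\frac{|A(\ell)|}{|\ell|^\alpha}+\sup_{\ell,\bar\ell}\frac{|A(\ell)-A(\bar\ell)|}{(|\ell|\,d(\ell,\bar\ell))^{\alpha/2}} .
\]
The segments are axis-parallel and of length at most $\frac12$, and $\ell,\bar\ell$ are opposite sides of a rectangle. Let $\OO$ be the quotient of $\Om$ by the closure of the smooth gauge transformations in $C^\alpha(\T^2,G)$. This is the axis-parallel version of the setting of \cite{CCHS}, in which the theorem is stated in \cite{CS}. We use the following facts from \cite{CCHS}.

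\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} (Sections 3 and 4.) One has $|A|_{\gr}\lesssim|A|_\alpha\lesssim|A|_{C^{\alpha/2}}$. The heat semigroup is strongly continuous on $\Om$. The solution of $\partial_t\Phi=\Delta\Phi+\xi$ with $\Phi_0=0$ has continuous paths in $\Om$.
\item\label{F2} (Proposition 3.35 and Section 3.6.) The quotient $\OO$ is Polish, and holonomy defines a continuous injection $\hol\colon\OO\to\mathcal H$.
\item\label{F3} (Theorem 2.4.) For $a\in\Om$, the solutions of \eqref{eq:SYM} started from $a$ converge in probability to a continuous $\Om$-valued process $\SYM(a)$, locally uniformly on its lifetime $[0,T^*)$. If $T^*<\infty$, then $\SYM(a)$ is unbounded on $[0,T^*)$.
\item\label{F4} (Theorems 2.9 and 2.13.) For the equivariant operator $\bar C$ specified there, run $\SYM(a)$, jump within the current gauge orbit at stopping times, and project to $\OO$. The result is a Markov process $X$, killed if it explodes. Its law depends on $[a]$, but not on $a$ or on the jumps.
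\end{enumerate}
Let $Q_t$ be the sub-Markov semigroup of $X$ on $\OO$. The first jump in \ref{F4} can be postponed until $\SYM(a)$ leaves any given ball. Hence
\begin{equation}\label{eq:minor}
Q_t([a],\cdot)\ge\PP\big([\SYM_t(a)]\in\cdot\,,\ t<T^*\big),
\end{equation}
and the difference of the two sides has mass at most $\PP(T^*\le t)$.

The holonomy $\hol(A,\ell)$ is obtained by solving $\dd y=y\,\dd\gamma$, where $\gamma(s)$ is the integral of $A$ over the first $s$ units of $\ell$. For a lattice form we take $\gamma$ linear on bonds, which gives $e^{\e A}(\ell)$. In both cases $|\gamma|_{C^{4/5}}\lesssim_\ell|A|_{\gr}$. The solution is a series of iterated Young integrals, so its first two derivatives in $\gamma$ are bounded on bounded subsets of $C^{3/4}$ \cite{Lyo}. Replacing $A$ by $\pi_\e A$ changes $\gamma$ by $O(\e^{1/20}|A|_{\gr})$ in $C^{3/4}$. We obtain the following statements, uniformly on bounded sets for $|\cdot|_{\gr}$.
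\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} A cylinder function $f$ is uniformly continuous for $|\cdot|_{\gr}$, uniformly in $\e$, and $f(\pi_\e A)\to f(A)$ as $\e\to0$.
\item\label{H2} The holonomies of $a\in\Om$ along bonds form a field $e^{\e a^\e}$ with $|a^\e-\pi_\e a|_\infty\lesssim\e^{3/5}$.
\end{enumerate}

\subsection{Main result}

\begin{theorem}[Chevyrev--Shen \cite{CS}]\label{thm:main}
Let $G$ be a compact connected Lie group and let $\alpha\in(\frac45,1)$.
\begin{enumerate}
\item There is exactly one probability measure $\mu$ on $\OO$ whose holonomies are distributed according to the YM measure of the trivial bundle, that is, $\hol_*\mu=\hat\mu$.
\item The process $X$ is reversible with respect to $\mu$, and $\mu$ is its only invariant probability measure on $\OO$. Moreover, $\mu$ has full support.
\end{enumerate}
\end{theorem}

The proof also recovers the following result of \cite{CS}.

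\begin{corollary}\label{cor:global}
The process $X$ is strong Feller, and does not explode from any initial condition.
\end{corollary}

\section{The lattice dynamic in normal coordinates}\label{sec:lattice}

Give $G^{\bonds_N}$ the product metric. Let $\omega\colon G^{\bonds_N}\to\g^{\Lambda_N}$ be a smooth map such that
\[
\omega(x)=-\e^{-2}\sum_i\big(\log U(x,x+\e e_i)-\log U(x-\e e_i,x)\big)
\]
whenever all bond variables lie in a fixed small neighbourhood of the identity. The DeTurck vector field is $V(x,y)=\omega(x)U(x,y)-U(x,y)\omega(y)$. Let $U_t$ be the diffusion with generator $\mathcal L+V$, where $\mathcal L$ is the generator of Brownian motion on $G^{\bonds_N}$ with drift $\frac12\operatorname{grad}\log\rho$. We denote its semigroup by $Q^\e_t$.

\begin{lemma}\label{lem:lattice_rev}
If $f,g$ are continuous and gauge invariant, then $Q^\e_tf$ is gauge invariant and $\mu_N(gQ^\e_tf)=\mu_N(fQ^\e_tg)$.
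\end{lemma}

\begin{proof}
The operator $\mathcal L$ is $\mu_N$-symmetric and commutes with gauge transformations. So $e^{t\mathcal L}f$ is gauge invariant. It is therefore annihilated by $V$, which is tangent to the orbits, and hence equals $Q^\e_tf$.
\end{proof}

\begin{proposition}\label{prop:SDE}
There are a nonlinearity $\NL(A)=A\nabla A+A^3$ and shift operators $\Theta_\e$ with bounded coefficients such that the following holds. Fix $R$ and let $\e$ be small. As long as $|A|_{\gr}\le R$, the process $A=\e^{-1}\log U$ can be realised as the solution of the It\^o equation
\begin{equation}\label{eq:SDE}
\dd A=\big(\Delta A+\NL(A)+\Theta_\e A+e_\e(A)\big)\dd t+\big(1+\sigma(\e A)\big)\dd W .
\end{equation}
Here $W$ is a standard Brownian motion in $L^2(\Lambda_N,\g^2)$, $\sigma$ acts bond by bond, and
\[
|e_\e(A)|_\infty\lesssim_R\e^{1/5},\qquad|\sigma(\e A)|_\infty\lesssim_R\e^{8/5}.
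\]
The map $\NL$ takes values in $[\g,\g]^2$, and for $\e=0$ it is the nonlinearity of \eqref{eq:SYM}.
\end{proposition}

\begin{proof}
Put $X=\e A$, so that $|X|_\infty\lesssim\e^{4/5}$ by \eqref{eq:inverse}. Use the lift $\tilde U=e^X$ in \eqref{eq:density}, and factor out the term with all $z_p=1$. By \eqref{eq:hk} and \eqref{eq:gauss}, the other terms contribute $O(e^{-c'/\e^2})$ to the drift. We include this in $e_\e$.

For a bond $b$, let $F_b^\pm$ be the logarithms of the holonomies around the two adjacent plaquettes, both traversed starting with $b$. The term $-|X|^2/t$ in \eqref{eq:hk} gives $U_b$ the drift $-\e^{-2}(F_b^++F_b^-)U_b$. In the coordinates $X$, the sum of this drift and $V$ is $\e^{-2}H(X)$. The function $H$ is smooth and equivariant, involves a fixed number of neighbouring bonds, and does not depend on $\e$.

In normal coordinates, Brownian motion on $G$ has covariance $1+O(|X_b|^2)$ and an It\^o drift that vanishes at $0$. Let $1+\sigma(X_b)$ be the symmetric square root of the covariance, so that $\sigma(X_b)=O(|X_b|^2)$. The It\^o drift and the contribution of $r_{\e^2}$ add up to $\Theta_\e X+O(|X|_\infty^2)$.

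Let $H_n$ be the Taylor term of $H$ of degree $n$. We have $H(0)=0$, so the drift of $A$ is
\[
\e^{-2}H_1(A)+\e^{-1}H_2(A)+H_3(A)+\Theta_\e A+O\big(\e|A|_\infty^2+\e|A|_\infty^4\big).
\]
The remainder is $O(\e^{1/5})$. The linear term is $-\operatorname{curl}^*\operatorname{curl}A+\nabla\dive A=\Delta A$. If $X$ is constant, then $\omega=0$ and the quadratic terms $\pm[X_1,X_2]$ of $F^+_b$ and $F^-_b$ cancel. So $H_2$ vanishes on constants. Write each $A(x+\e j)$ as $A(x)$ plus $\e$ times a signed sum of shifts of $\nabla A$. This shows that $\e^{-1}H_2(A)$ has the form $A\nabla A$, and we set $\NL=\e^{-1}H_2+H_3$. The $\z$-component of $H$ is linear, so $\NL$ takes values in $[\g,\g]^2$.

To find $\NL$ at $\e=0$, take a smooth form $a$ and let $a^\e_i(x)=\e^{-1}\log\hol(a,[x,x+\e e_i])$. Then $a^\e\to a$ in $C^\infty(\T^2)$, and hence $\e^{-3}H(\e a^\e)\to\Delta a+\NL(a)$. We compute the limit a second way, writing $D_i=\partial_i+[a_i,\cdot]$. In the radial gauge centred at $x$, the logarithm of the holonomy around a plaquette based at $x$ is the flux of $F$ through it, up to $O(\e^4)$. For $b=(x,x+\e e_i)$ this gives $F_b^++F_b^-=-\e^3\sum_jD_jF_{ji}(x)+O(\e^4)$. Also $V(b)=\e D_i\dive a(x)+O(\e^2)$. So the limit is $\sum_jD_jF_{ji}+D_i\dive a$, which expands to the first two terms on the right of \eqref{eq:SYM}.
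\end{proof}

\section{Solution theory}\label{sec:solution}

Everything in this section holds for $\e=2^{-N}$ and for $\e=0$, with times in $[0,1]$. We fix
\[
\beta=10^{-3},\qquad\kappa=10^{-4},\qquad\nu=10^{-5},\qquad\theta=1/200 .
\]

\subsection{Function spaces and a commutator}

Let $P_t=e^{t(\Delta-1)}$, which is a contraction for $|\cdot|_{\gr}$. Set
\[
If_t=\int_0^tP_{t-s}f_s\,\dd s,\qquad\bar If_t=\int_{-\infty}^tP_{t-s}f_s\,\dd s .
\]
For $\gamma\in(0,1]$, let $|f|_\gamma$ be the spatial H\"older norm, and let $|f|_0=|f|_\infty$. For $\eta>0$, let $|f|_{-\eta}=\sup_{t\le1}t^{\eta/2}|P_tf|_\infty$.

The kernel $\mathsf g_t$ of $P_t$ on $\e\Z^d$ or $\R^d$, for $d=1,2$, satisfies
\begin{equation}\label{eq:kernel}
\int|\nabla^n\mathsf g_t(x)|\,|x|^\gamma\,\dd x\lesssim t^{(\gamma-n)/2},\qquad n\ge0,\quad\gamma\in[0,1].
\end{equation}
For $t\ge\e^2$ this is the usual gradient estimate. For $t<\e^2$ it follows from Jensen's inequality if $n=0$, and from the trivial bound $\e^{\gamma-n}$ if $n\ge1$. Summing by parts in the direction $e_i$ for the component $a_i$, we deduce that $|a|_{-1/5}\lesssim|a|_{\gr}$. The semigroup property and interpolation give
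\begin{equation}\label{eq:smooth}
|\nabla^nP_tf|_\gamma\lesssim t^{-(n+\gamma+\eta)/2}|f|_{-\eta}.
\end{equation}
Consequently, if $|f_t|_{-\eta}\le t^{-b}$ with $0\le b<1$ and $n+\gamma+\eta<2$, then
\begin{equation}\label{eq:schauder}
|\nabla^nIf_t|_\gamma\lesssim t^{1-b-(n+\gamma+\eta)/2}.
\end{equation}
Since $\partial_tP_t=(\Delta-1)P_t$, a factor $(t-s)^\beta$ can be extracted from a time increment at the cost of $2\beta$ more derivatives in either estimate.

We use the weighted norms
\begin{gather*}
\|u\|_T=\sup_{0<s<t\le T}s^{1/9}\Big(|u_s|_\beta+\frac{|u_t-u_s|_\beta}{(t-s)^\beta}\Big),\qquad
\|r\|'_T=\sup_{0<t\le T}t^{11/18}|r_t|_{2\kappa},\\
\tn Z_T=\|Z\|_T+\|\nabla Z\|_T'+\sup_{t\le T}|Z_t|_{\gr}.
\end{gather*}
Because $\frac19>\frac1{10}+\frac32\beta$, the estimates above yield
\begin{equation}\label{eq:free}
\tn{Pa}_T\lesssim|a|_{\gr},\qquad\tn{If}_T\lesssim T\sup_{t\le T}|f_t|_{\gr},\qquad\tn{If}_T\lesssim\sup_{t\le T}|f_t|_{-1/2}.
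\end{equation}

The telescoping argument in the next lemma is borrowed from Otto and Weber \cite{OW}.

\begin{lemma}\label{lem:product}
For $\gamma\in(\kappa,1]$, $n\ge0$ and continuous $f$,
\[
|\nabla^nP_t(uf)-u\nabla^nP_tf|_\infty\lesssim t^{(\gamma-\kappa-n)/2}|u|_\gamma|f|_{-\kappa}.
\]
In particular, $|uf|_{-\kappa}\lesssim|u|_\gamma|f|_{-\kappa}$.
\end{lemma}

\begin{proof}
Let $G^n_s=\nabla^nP_s(uP_sf)-u\nabla^nP_{2s}f$. By \eqref{eq:kernel}, $|G^n_s|_\infty\lesssim s^{(\gamma-\kappa-n)/2}|u|_\gamma|f|_{-\kappa}$. The case $n=0$ follows from
\[
P_t(uf)-uP_tf=\sum_{s=t/2,\,t/4,\ldots}P_{t-2s}G^0_s .
\]
For general $n$, the quantity to be bounded is $\nabla^nP_s\big(P_s(uf)-uP_sf\big)+G^n_s$ with $s=t/2$.
\end{proof}

\begin{lemma}\label{lem:com}
Let $\Psi$ and $\Gamma=\nabla^2\bar I\Psi$ be continuous, and set $\Com(u)=\nabla^2I(u\Psi)-u\Gamma$. Then
\[
\|\Com(u)\|_T'\lesssim T^{1/4}\|u\|_T\sup_{0\le t\le T}\big(|\Psi_t|_{-\kappa}+|\Gamma_t|_{-\kappa}\big).
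\]
\end{lemma}

\begin{proof}
Normalise the last two factors to be $1$. With $G_{s,t}=\nabla^2P_{t-s}(u_s\Psi_s)-u_s\nabla^2P_{t-s}\Psi_s$, we have
\[
\Com(u)_t=\int_0^t\big(G_{s,t}+(u_s-u_t)\nabla^2P_{t-s}\Psi_s\big)\dd s-u_tP_t\Gamma_0 .
\]
Lemma~\ref{lem:product} gives $|G_{s,t}|_\infty\lesssim s^{-1/9}(t-s)^{-1+(\beta-\kappa)/2}$. Bounding its two terms separately gives $|G_{s,t}|_\beta\lesssim s^{-1/9}(t-s)^{-1-(\beta+\kappa)/2}$. By interpolation,
\[
|G_{s,t}|_{2\kappa}\lesssim s^{-1/9}(t-s)^{-1+(\beta-5\kappa)/2}.
\]
In the same norm, the second integrand is $O(s^{-1/9}(t-s)^{-1+\beta-3\kappa/2})$ and the last term is $O(t^{-1/9-3\kappa/2})$. As $\beta>5\kappa$, we get $|\Com(u)_t|_{2\kappa}\lesssim t^{-1/9-2\kappa}$.
\end{proof}

\subsection{The enhanced noise}

Frequencies are written $p=(p_0,k)\in\R\times\Z^2$. On the lattice, $k$ is taken modulo $2^N$ and $|k|$ is the quotient norm. Let $\jap p=1+|p_0|^{1/2}+|k|$.

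Put $\xi^0=\xi$. For $\e>0$, let $\xi^\e=\dot W$ be a white noise on $\R\times\Lambda_N$ that shares with $\xi$ all spatial Fourier modes with $|k|<2^{N-1}$. Let $\xi^{\e,m}$ be the image of $\xi^\e$ under a Fourier multiplier $m$. We use three cases, which we call \emph{regular}:
\[
m=1\ \ (\e>0),\qquad m=1_{|k|\le J}\ \ (\e\ge0),\qquad m=\widehat{\chi^\delta}\ \ (\e=0).
\]
In these cases the stationary fields
\[
\Psi=\bar I\xi^{\e,m},\qquad Y=\bar I(\Psi\nabla\Psi),\qquad\Gamma=\nabla^2\bar I\Psi
\]
are continuous in time and smooth in space. Here $\Psi\nabla\Psi$ is the quadratic part of $\NL(\Psi)$.

The Leibniz rule holds on the lattice up to shifts. We use it to remove the derivative from $\Psi$ in the terms $u\nabla\Psi$, and obtain
\begin{equation}\label{eq:leibniz}
\NL(\Psi+u)=\Psi\nabla\Psi+\nabla(u\Psi)+\Psi\nabla u+u\nabla u+(\Psi+u)^3 .
\end{equation}
From now on, every product is the one that arises from \eqref{eq:leibniz} by substitution. Thus $u\Gamma$ is obtained from $\nabla\bar I\nabla(u\Psi)$ by letting $\nabla\bar I\nabla$ act on $\Psi$ alone, and $\Psi(u\Gamma)$ is the term $\Psi\nabla u$ with $u\Gamma$ in place of $\nabla u$. Likewise $u\Psi^2$ is the part of $(\Psi+u)^3$ that is linear in $u$.

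For deterministic $\phi$, define
\[
M'\phi=\E[\Psi(\phi\Gamma)],\qquad M''\phi=\E[\phi\Psi^2],\qquad M=M'+M''.
\]
These are shift operators. On the lattice their coefficients are $O(\int\jap p^{-4}\dd p)=O(|\log\e|)$. Let $\ren{\Psi^2}$ and $\ren{\Psi\Gamma}$ be the centred tensor products, taken for all shifts that occur. Let
\[
\ren{\Psi^3}=\Psi^3-M''\Psi,\qquad\ren{\Psi\nabla Y}=\Psi\nabla Y-M'\Psi .
\]
The \emph{enhanced noise} $\Xi^{\e,m}$ is the collection of these fields. Its norm is the sum of the following quantities over the time interval $[0,1]$:
\begin{enumerate}[label=(\alph*)]
\item\label{Xa} the norms $\sup_t|\cdot|_{-\kappa}$ of $\Psi$, $\Gamma$, $\nabla Y$, $\ren{\Psi^2}$, $\ren{\Psi\Gamma}$, $\ren{\Psi^3}$ and $\ren{\Psi\nabla Y}$;
\item\label{Xb} the parabolic $C^{9/10}$ norm of $Y$;
\item\label{Xc} the supremum over axis-parallel segments with $|\ell|\le1$ of the parabolic $C^{1/20}$ norm of $(t,x)\mapsto|\ell|^{-4/5}\Psi_t(\ell+x)$.
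\end{enumerate}

\begin{lemma}\label{lem:noise}
Let $m,m'$ be regular, with $|m-m'|\le\varrho\jap p^\nu$. For every $q\ge1$,
\[
\E\|\Xi^{\e,m}\|^q\lesssim_q1,\qquad\E\|\Xi^{\e,m}-\Xi^{\e,m'}\|^q\lesssim_q\varrho^q .
\]
\end{lemma}

\begin{proof}
We use only the bound $\jap p^\nu$ for each occurrence of $m$ or $|m|^2$. The second estimate then follows from the proof of the first, by changing one occurrence at a time.

Say that a stationary field in a homogeneous Wiener chaos has \emph{class $b$} if its spectral density is $O(\jap p^{b-4})$. The set $\{\jap p\le R\}$ has measure $O(R^4)$, so
\begin{equation}\label{eq:conv}
\int\jap{p'}^{b-4}\jap{p-p'}^{b'-4}\dd p'\lesssim\jap p^{b+b'-4},\qquad b,b'>0,\quad b+b'<4 .
\end{equation}
Hence the top chaos component of a product of fields of classes $b$ and $b'$ has class $b+b'$.

The symbols of $\bar I$ and $\nabla$ are $O(\jap p^{-2})$ and $O(\jap p)$. So $\Psi$ and $\Gamma$ have class $2\nu$. The mean of $\Psi\nabla\Psi$ is a $G$-invariant element of $[\g,\g]^2$, and therefore vanishes. So $\Psi\nabla\Psi$ has class $2+4\nu$ and $\nabla Y$ has class $4\nu$. It follows that the top chaos components of all the fields in \ref{Xa} have class $6\nu$.

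The only other component is the first chaos of $\ren{\Psi\nabla Y}$. By Wick's formula and \eqref{eq:leibniz}, it is the image of $\Psi$ under the convolution operator
\[
\phi\mapsto\E\big[\Psi\big(\nabla^2\bar I(\phi\Psi)-\phi\Gamma\big)\big]+\E\big[\Psi\,\nabla\bar I(\Psi\nabla\phi)\big].
\]
The symbol $\mathsf s$ of $\nabla^2\bar I$ is bounded, and $|\mathsf s(p+p')-\mathsf s(p')|\lesssim\jap p/\jap{p'}$ when $\jap{p'}\ge2\jap p$. So the symbol of the operator is bounded by a multiple of
\[
\int\jap{p'}^{\nu-4}\Big(|\mathsf s(p+p')-\mathsf s(p')|+\frac{\jap p}{\jap{p+p'}}\Big)\dd p'
\lesssim\int\jap{p'}^{\nu-4}\frac{\jap p}{\jap{p+p'}}\,\dd p'\lesssim\jap p^\nu ,
\]
by \eqref{eq:conv}. This component therefore has class $4\nu$.

Let $F$ have class $6\nu$, and let $|z-z'|$ denote parabolic distance. Integrating in $p_0$ gives
\[
\E|P_\lambda F(z)|^2+\frac{\E|P_\lambda F(z)-P_\lambda F(z')|^2}{|z-z'|^{2\nu}}\lesssim\sum_k(1+|k|)^{8\nu-2}e^{-c\lambda|k|^2}\lesssim\lambda^{-4\nu}.
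\]
By hypercontractivity and Kolmogorov's criterion, $\sup_z|P_\lambda F(z)|$ is $O(\lambda^{-2\nu})$ in $L^q$. Since $2\nu<\kappa/2$, summing over dyadic $\lambda$ bounds the norms in \ref{Xa}. The same criterion bounds \ref{Xb}, because $Y$ has spectral density $O(\jap p^{4\nu-6})$.

Integration over a segment $\ell$ in the direction $e_i$ has symbol $O(|\ell|^{5/6}(1+|k_i|)^{-1/6})$. Moreover, $\int\jap p^{2\nu-4+1/5}(1+|k_i|)^{-1/3}\dd p\lesssim1$. So the function in \ref{Xc} is $O(|\ell|^{1/30})$ in $L^q$, and its increments are $O(|\ell|^{1/30}|z-z'|^{1/10})$. We apply Kolmogorov's criterion for each dyadic length and sum over these lengths. This bounds \ref{Xc}, since every segment is a union of segments of distinct dyadic lengths.
\end{proof}

We write $\Xi^\e=\Xi^{\e,1}$, and $\Xi^{\e,J}$ for the cut-off at $J$. The multipliers $1_{|k|\le J}$ and $\widehat{\chi^\delta}$ differ from $1$ by $O(J^{-\nu}\jap p^\nu)$ and $O(\delta^\nu\jap p^\nu)$. So for $\e=0$ both families of enhanced noises converge in every $L^q$ to the same limit $\Xi^0$.

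\subsection{The fixed point problem}

Consider data $\mathcal D=(\Xi,a,c,Z)$, made of an enhanced noise, an initial condition, a mass $c\in L(\g^2,\g^2)$ and a forcing term. Their size is
\[
|\mathcal D|_T=\max\big(\|\Xi\|,|a|_{\gr},|c|,\tn Z_T\big).
\]
When $\e=0$ we take $a\in\Om$. Let $\Psi^\circ=I\xi^{\e,m}=\Psi-P\Psi_0$.

\begin{proposition}\label{prop:local}
There is $T_0>0$ such that, for $T\le T_0$ and regular data with $|\mathcal D|_T\le3T^{-\theta}$, the equation
\begin{equation}\label{eq:mild}
A=Pa+Z+\Psi^\circ+I\big(\NL(A)-MA+cA\big)
\end{equation}
has a solution $S(\mathcal D)=Pa+Z+\Psi^\circ+w$ on $[0,T]$, and
\begin{equation}\label{eq:small}
\sup_{t\le T}\big(|\Psi^\circ_t|_{\gr}+|w_t|_{1/2}\big)\le T^\theta .
\end{equation}
In this norm, the map $\mathcal D\mapsto(\Psi^\circ,w)$ has Lipschitz constant at most $T^\theta$.
\end{proposition}

For regular data \eqref{eq:mild} is classically well posed, so the solution is unique. By continuity, $S$ and its bounds extend to data of size less than $3T^{-\theta}$ with noise $\Xi^0$. Note also that
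\begin{equation}\label{eq:lip}
\sup_{t\le T}|S(\mathcal D)_t-S(\mathcal D')_t|_{\gr}\le3|\mathcal D-\mathcal D'|_T .
\end{equation}

\begin{proof}
Write $A=\Psi+u$ and $h=P(a-\Psi_0-Y_0)+Z$. By \eqref{eq:leibniz}, the equation reads
\begin{equation}\label{eq:u}
u=Y+h+I\nabla(u\Psi)+If,
\end{equation}
where $f=\Psi\nabla u+u\nabla u+(\Psi+u)^3+(c-M)(\Psi+u)$. Differentiating gives $\nabla u=\nabla Y+u\Gamma+r$, with
\begin{equation}\label{eq:r}
r=\nabla h+\Com(u)+\nabla If .
\end{equation}
When we substitute this into $f$, the counterterm $M(\Psi+u)$ is absorbed exactly:
\begin{equation}\label{eq:f}
\begin{split}
f={}&\ren{\Psi\nabla Y}+u\ren{\Psi\Gamma}+\Psi r+u(\nabla Y+u\Gamma+r)\\
&+\ren{\Psi^3}+u\ren{\Psi^2}+u^2\Psi+u^3+c(\Psi+u).
\end{split}
\end{equation}
Conversely, a solution $(u,r)$ of \eqref{eq:u}--\eqref{eq:f} satisfies $\nabla u=\nabla Y+u\Gamma+r$, and so solves \eqref{eq:mild}.

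Let $R=3T^{-\theta}$. By \eqref{eq:free}, $\|Y+h\|_T+\|\nabla h\|'_T\le CR$ for some $C$. On the ball $\|u\|_T+\|r\|_T'\le2CR$, Lemma~\ref{lem:product} gives
\[
|f_t|_{-\kappa}\lesssim R^3t^{-13/18},\qquad|u_t\Psi_t|_{-\kappa}\lesssim R^2t^{-1/9}.
\]
The worst term in $f$ is $ur$. By \eqref{eq:schauder} and Lemma~\ref{lem:com},
\[
\|I\nabla(u\Psi)+If\|_T+\|\Com(u)+\nabla If\|'_T\lesssim T^{1/4}R^3 .
\]
All these terms are multilinear in $(u,r,\Xi,c)$, so their Lipschitz constants are $O(T^{1/4}R^2)$. For small $T_0$ we therefore have a contraction of the ball. Its fixed point is a Lipschitz function of $\mathcal D$, with constant $O(1)$.

Finally, $w=Y-PY_0+I\nabla(u\Psi)+If$. By \ref{Xb}, \eqref{eq:schauder} and $1-\frac{13}{18}-\frac14-\frac\kappa2>\frac1{40}$, we get $|w_t|_{1/2}\lesssim t^{1/40}R^3$. By \ref{Xc}, $|\Psi^\circ_t|_{\gr}\lesssim t^{1/40}R$. Since $T^{1/40}R^3=27T^{2\theta}$, this proves \eqref{eq:small}. Differences are bounded in the same way.
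\end{proof}

\section{Convergence to a continuum limit}\label{sec:convergence}

We first put the lattice dynamic in the form \eqref{eq:mild}.

\begin{proposition}\label{prop:errors}
There are equivariant maps $c_\e\in L(\g^2,\g^2)$ with the following property. Fix $R$, and let $\tau$ be the first time at which $A=\e^{-1}\log U$ satisfies $|A|_{\gr}\ge R$. On $[0,\tau\wedge1]$, the process $A$ solves \eqref{eq:mild} with data $(\Xi^\e,A_0,c_\e,Z^\e)$, where
\[
\tn{Z^\e}_1+\sup_{t\le1}|Z^\e_t|_{1/2}\to0
\]
in probability, uniformly in $A_0$.
\end{proposition}

\begin{proof}
Let $c_\e$ be the sum of the coefficients of the shift operator $1+\Theta_\e+M$. By \eqref{eq:SDE}, the equation holds with
\[
Z^\e_t=\int_0^{t\wedge\tau}P_{t-s}\big(e_\e(A)+(1+\Theta_\e+M-c_\e)A\big)\dd s+\int_0^{t\wedge\tau}P_{t-s}\sigma(\e A)\,\dd W .
\]
By \eqref{eq:kernel}, $|A(\cdot+\e j)-A|_{-1/2}\lesssim\e^{1/2}|A|_\infty\lesssim_R\e^{3/10}$. The coefficients of $M$ are $O(|\log\e|)$, so the bracket in the first integral is $O(\e^{1/5})$ in $|\cdot|_{-1/2}$. That integral tends to $0$ by \eqref{eq:schauder} and \eqref{eq:free}.

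Let $Z'$ be the second integral. By the Burkholder--Davis--Gundy inequality and Plancherel's identity,
\[
\|Z'_t(x)-Z'_s(x)\|^2_{L^q}\lesssim\e^{16/5}\sum_k\min\big(|t-s|,(1+|k|)^{-2}\big)\lesssim\e^3|t-s|^{1/10}.
\]
Apply Kolmogorov's criterion in time and a union bound over the $\e^{-2}$ sites, with $q$ large. This shows that $\max_x|Z'(x)|_{C^\beta[0,1]}$ is $O(\e^{7/5})$ in $L^q$. The spatial norms in the statement cost at most a factor $\e^{-1-2\kappa}$.
\end{proof}

Suppose that $R=7T^{-\theta}$ and that these data have size at most $3T^{-\theta}$. Then \eqref{eq:small} forces $\tau>T$, and
\begin{equation}\label{eq:A=S}
A=S(\Xi^\e,A_0,c_\e,Z^\e)\quad\text{on }[0,T].
\end{equation}

Next we pass to the limit with a fixed mass. We use a diagonal argument, as in \cite{HMa,CS}. Given $T\le T_0$, let
\[
\good=\big\{\|\Xi^\e\|\le T^{-\theta},\ \|\Xi^0\|\le T^{-\theta}\big\}.
\]
By Lemma~\ref{lem:noise}, $\PP(\good^c)\lesssim_qT^q$ for every $q$.

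\begin{proposition}\label{prop:convergence}
Let $T\le T_0$ and $a\in\Om$, with $|a|_{\gr},|c|\le T^{-\theta}$. Suppose that $|a^\e-\pi_\e a|_{\gr}\to0$. Then, in probability,
\[
1_{\good}\sup_{t\le T}\big|S(\Xi^\e,a^\e,c,0)_t-\pi_\e S(\Xi^0,a,c,0)_t\big|_{\gr}\to0 .
\]
The Gaussian parts satisfy $|\Psi^{\circ,\e}_T-\pi_\e\Psi^{\circ,0}_T|_{\gr}\to0$ in probability.
\end{proposition}

\begin{proof}
Replace $\Xi^\e$ and $\Xi^0$ by $\Xi^{\e,J}$ and $\Xi^{0,J}$. Replace $a$ by a nearby smooth form $a'$, and $a^\e$ by the restriction of $a'$ to $\Lambda_N$. By Lemma~\ref{lem:noise} and \eqref{eq:lip}, the resulting errors can be made arbitrarily small in probability, uniformly in small $\e$. It is therefore enough to prove convergence for fixed $J$ and $a'$, on the event that the new data have size at most $2T^{-\theta}$.

By parabolic regularity, $B=S(\Xi^{0,J},a',c,0)$ lies in $C([0,T],C^\infty)$. For small $\e$, the restriction of $\xi^{0,J}$ to the lattice is $\xi^{\e,J}$. The lattice operators $\Delta$ and $\NL$ converge on smooth functions to their continuum versions. So does $M$, whose coefficients are now covariances of finitely many Fourier modes. Hence the restriction of $B$ solves the lattice equation \eqref{eq:mild} with $Z=Ie$, where $e\to0$ uniformly. We conclude by \eqref{eq:free} and \eqref{eq:lip}. The same argument applies to the linear equation.
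\end{proof}

\section{Identification of the limit}\label{sec:identification}

So far we do not know that $c_\e$ is bounded. The next lemma describes the first-order effect of a change of mass $d$. It allows $d$ to be large, provided that the time is short.

\begin{lemma}\label{lem:mass}
Let $a\in\g^2$ be a constant $1$-form, and let $\mathcal D=(\Xi,a,c,0)$ be regular data of size at most $T^{-\theta}$. Let $A$ solve \eqref{eq:mild} with data $(\Xi,a,c+d,Z)$ up to time $T\wedge\tau$, where $\tau=\inf\{t:|A_t-a|_{\gr}\ge1\}$. Suppose that $T$, $s=T|d|$ and $\zeta=\tn Z_T$ are small enough, depending on $a$. Then $\tau>T$ and
\[
|A_T-S(\mathcal D)_T-T\,da|_{\gr}\lesssim_a s(s+T^\theta)+\zeta,\qquad|S(\mathcal D)_T-a|_{\gr}\lesssim_aT^\theta .
\]
\end{lemma}

\begin{proof}
Since $P_ta=e^{-t}a$, the second bound follows from \eqref{eq:small}. We treat the extra mass as a forcing term $Z'=I(1_{[0,\tau]}\,dA)$. By \eqref{eq:free}, $\tn{Z'}_T\lesssim s$. On $[0,T\wedge\tau]$ we have $A=S(\Xi,a,c,Z+Z')$, so
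\[
|A_t-a|_{\gr}\lesssim s+T^\theta+\zeta .
\]
Hence $\tau>T$. Inserting this bound in the definition of $Z'$ gives $|Z'_T-T\,da|_{\gr}\lesssim s(s+T^\theta+\zeta)$. By the Lipschitz bound in Proposition~\ref{prop:local}, $A_T-S(\mathcal D)_T$ differs from $Z_T+Z'_T$ by $O(T^\theta(s+\zeta))$.
\end{proof}

\subsection{The continuum mass}

\begin{proposition}\label{prop:continuum}
There is an equivariant map $\bar c\in L(\g^2,\g^2)$ such that the following holds, after decreasing $T_0$ so that $|\bar c|\le T_0^{-\theta}$. Let $T\le T_0$ and $a\in\Om$, with $|a|_{\gr}\le T^{-\theta}$. Almost surely on $\{\|\Xi^0\|\le T^{-\theta}\}$, we have $T^*>T$ and
\[
\SYM(a)=S(\Xi^0,a,\bar c,0)\quad\text{on }[0,T].
\]
If $h$ is deterministic, smooth and compactly supported, with $\tn{Ih}_T\le T^{-\theta}$, the same holds for the solution driven by $\xi+h$ and for $S(\Xi^0,a,\bar c,Ih)$.
\end{proposition}

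\begin{proof}
The solution $A^\delta$ of \eqref{eq:SYM} solves \eqref{eq:mild} with $m=\widehat{\chi^\delta}$, $Z=0$ and the equivariant mass $c^\delta=1+\bar C+M$. Suppose that $|c^\delta|\to\infty$ and $c^\delta/|c^\delta|\to d$ along a sequence $\delta\to0$. Choose a constant form $a$ with $da\ne0$, and a small $s>0$. Apply Lemma~\ref{lem:mass} with base mass $0$ and time $t_\delta=s/|c^\delta|$. With probability tending to $1$,
\[
|A^\delta_{t_\delta}-a-s\,da|_{\gr}\lesssim s^2+o(1).
\]
But $t_\delta\to0$, so $A^\delta_{t_\delta}\to a$ by \ref{F3}. This is a contradiction for small $s$. We may therefore fix a sequence $\delta\to0$ along which $c^\delta$ converges to some $\bar c$.

By \eqref{eq:lip} and \ref{F3}, $\SYM(a)=S(\Xi^0,a,\bar c,0)=Pa+\Psi^\circ+w$ on $[0,T]\cap[0,T^*)$. We have $\Psi^\circ=\Phi-I\Phi$, with $\Phi$ as in \ref{F1}. So the right side is bounded in $\Om$ by \ref{F1} and \eqref{eq:small}, and $T^*>T$. For the last claim, note that \ref{F3} holds for $\xi+h$ by the Cameron--Martin theorem, and that $\tn{I(\chi^\delta*h-h)}_T\to0$.
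\end{proof}

Let $a$ and $a^\e$ be as in Proposition~\ref{prop:convergence}, and write $\bar A^\e=S(\Xi^\e,a^\e,\bar c,0)$. Propositions~\ref{prop:convergence} and~\ref{prop:continuum}, together with \ref{H1} and \eqref{eq:minor}, show that every cylinder function $f$ satisfies
\begin{equation}\label{eq:compare}
\limsup_{\e\to0}\sup_{t\le T}\big|\E[f(\bar A^\e_t);\good]-Q_tf([a])\big|\lesssim T^2|f|_\infty .
\end{equation}
The implicit constant does not depend on $f$, $a$ or $T$.

\subsection{The lattice mass}

\begin{proposition}\label{prop:mass}
We have $c_\e\to\bar c$.
\end{proposition}

\begin{proof}
Suppose not. Along a subsequence, $d_\e=c_\e-\bar c$ satisfies $|d_\e|\ge d_0>0$ and $d_\e/|d_\e|\to d$. The limit $d$ is non-zero and equivariant.

\emph{Step 1: two gauge equivalent flat connections.} The blocks $d_{ij}\in L(\g,\g)$ preserve the Lie algebra $\mathfrak t$ of each maximal torus, because $\mathfrak t$ is the space of vectors fixed by that torus. These subalgebras cover $\g$, and each is spanned by its elements $X_0$ with $e^{X_0}=1$. So we can choose $i$, $j$, $\mathfrak t$ and such an $X_0$ with $H=d_{ij}X_0\ne0$.

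Take a constant form $a\in\mathfrak t^2$ and let $b=a+X_0\,\dd x_j$. Then $b=a^g$ for $g(x)=e^{-x_jX_0}$, and likewise $e^{\e b}=(e^{\e a})^g$. Let $f$ be the real part of the trace of the holonomy along the $i$th coordinate circle. On constant forms in $\mathfrak t^2$ we have $f(a)=\ReTr e^{a_i}$ for every $\e\ge0$. Hence
\[
\lambda:=Df(b)[db]-Df(a)[da]=\ReTr(e^{a_i}H).
\]
Since $\ReTr H=0$ and $\operatorname{Tr}H^2<0$, we can ensure that $\lambda\ne0$ by taking $a_i$ to be a small non-zero multiple of $H$.

\emph{Step 2: comparison.} Fix a small $s>0$, and put $T=s/d_0$ and $t_\e=s/|d_\e|\le T$. Start the lattice dynamic from $e^{\e a}$. By Proposition~\ref{prop:errors}, Lemma~\ref{lem:mass} applies at time $t_\e$ on $\good$, outside an event of vanishing probability, with $c=\bar c$ and with $\zeta\to0$. The second derivative of $f$ is bounded near $a$, uniformly in $\e$. So
\[
f(A_{t_\e})-f(\bar A^\e_{t_\e})=s\,Df(a)[da]+O(s^{1+\theta})+o(1).
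\]
Taking expectations and using \eqref{eq:compare}, we find
\[
Q^\e_{t_\e}f(e^{\e a})-Q_{t_\e}f([a])=s\,Df(a)[da]+O(s^{1+\theta})+o(1).
\]
The same holds with $b$ in place of $a$. The two left sides are equal, by Lemma~\ref{lem:lattice_rev} and because $[a]=[b]$. Thus $s\lambda=O(s^{1+\theta})$ for all small $s$, which is impossible.
\end{proof}

A gauge-invariant function on $G^{\bonds_N}$ depends only on the holonomies of loops in $\Lambda_N$. We can therefore regard $Q^\e_Tf$ as a function on $\OO$.

\begin{corollary}\label{cor:onestep}
Let $T\le T_0$ and $a\in\Om$, with $|a|_{\gr}\le T^{-\theta}$. For every cylinder function $f$,
\[
\limsup_{\e\to0}|Q^\e_Tf([a])-Q_Tf([a])|\lesssim T^2|f|_\infty .
\]
\end{corollary}

\begin{proof}
Start the lattice dynamic from $a^\e$ as in \ref{H2}. By \eqref{eq:A=S}, \eqref{eq:lip} and Proposition~\ref{prop:mass}, $1_{\good}|A_T-\bar A^\e_T|_{\gr}\to0$ in probability. Now use \ref{H1} and \eqref{eq:compare}.
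\end{proof}

\section{Moment estimates for the gauge-fixed lattice measure}\label{sec:gauge}

\begin{theorem}\label{thm:gauge}
A sample of $\mu_N$ is gauge equivalent to $e^{\e a^\e}$ for a random lattice $1$-form $a^\e$ such that $\sup_\e\E|a^\e|_{\gr}^q<\infty$ for every $q$.
\end{theorem}

The proof is given at the end of the section. For $0\le n\le N$, a bond or rectangle of \emph{level $n$} is one of $\Lambda_n$. Rectangles have sides of length at most $1$, and $|R|$ denotes area. The deterministic part of the argument is the following lemma. Its dyadic refinement is adapted from \cite{Che}.

\begin{lemma}\label{lem:gauge}
Let $U$ be a gauge field on $\Lambda_N$ with values in $L$ or in $\z$. Suppose that $K\ge2$, that $|U(b)|\le K$ for the two bonds $b$ of level $0$, and that
\begin{equation}\label{eq:rect}
|U(\partial R)|\le K2^{n\kappa}|R|^{1/2}
\end{equation}
for all $n\le N$ and all rectangles $R$ of level $n$. Then $U$ is gauge equivalent to a field $e^{\e A}$ with $|A|_{\gr}\lesssim K^6$.
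\end{lemma}

\begin{proof}
Plaquette holonomies of level $n$ have size at most $\eta_n=K2^{-n(1-\kappa)}$. We define the gauge transformation $g$ one level at a time, and let $\delta_n$ be the maximum of $|U^g(b)|$ over bonds of level $n$. Let $\delta_*>0$ be a small constant, to be fixed in Step 2.

\emph{Step 1: a coarse level.} If the group is $\z$, take $n_0=0$ and $g(0)=1$. If it is $L$, we find $n_0$ and $g$ on $\Lambda_{n_0}$ such that
\[
2^{n_0}\lesssim K^2,\qquad\eta_{n_0}\le\delta_*^2,\qquad\delta_{n_0}\le\delta_* .
\]
Let $k$ be a large integer depending only on $L$ and $\delta_*$. Let $n_0>k$ be minimal with $\eta_{n_0}\le4^{-k}\wedge\delta_*^2$. If $n_0>N$, the lemma is trivial, since shortest logarithms give $|A|_{\gr}\lesssim2^N\lesssim K^2$. So assume that $n_0\le N$.

By a first gauge transformation, we split the holonomy of each bond of level $n_0-k$ into $2^k$ equal factors of size at most $2^{-k}\operatorname{diam}L$. Consider a plaquette $\Sigma$ of level $n_0-k$, rescaled to the unit square. An axial gauge in $\Sigma$ gives a map $h\colon\Sigma\cap\Lambda_{n_0}\to L$ such that $U(x,y)$ is within $2^k\eta_{n_0}\le2^{-k}$ of $h(x)^{-1}h(y)$ on every bond of level $n_0$ in $\Sigma$. Hence $h|_{\partial\Sigma}$ extends to a loop with Lipschitz constant $O(1)$.

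This loop extends to a map $H\colon\Sigma\to L$ whose Lipschitz constant depends only on $L$. Indeed, by the Arzel\`a--Ascoli theorem it is uniformly close to one of finitely many smooth loops. Each of those bounds a Lipschitz disc, as $L$ is simply connected, and geodesic interpolation in a collar joins the two loops. Take $g=H^{-1}h$. This equals $1$ on $\partial\Sigma$, so the choices in different squares are compatible. Now $U^g(x,y)$ is within $2^{-k}$ of $H(x)^{-1}H(y)$. So $\delta_{n_0}\lesssim2^{-k}$, which is at most $\delta_*$ for large $k$.

\emph{Step 2: refinement.} Suppose that $g$ is defined on $\Lambda_n$. At the midpoint of a bond $b$ of level $n$, choose $g$ so that both halves carry $\exp(\frac12\log U^g(b))$.

In a plaquette of level $n$, define a comparison field $U'$. It equals $U^g$ on the eight boundary bonds. On each of the four inner bonds, $\log U'$ is the average of $\log U^g$ over the two adjacent parallel boundary bonds. The sum of $\log U'$ around each small plaquette is a quarter of its sum around the large one. By the Baker--Campbell--Hausdorff formula, the four plaquette holonomies of $U'$ have size $O(\eta_n+\delta_n^2)$.

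Choose $g$ at the centre so that $U^g=U'$ on one inner bond. Each of the other inner bonds is determined by the preceding one, two boundary bonds and a plaquette holonomy. So $U^g$ is within $O(\eta_n+\delta_n^2)$ of $U'$ on all four, and
\[
\delta_{n+1}\le\tfrac12\delta_n+C(\eta_n+\delta_n^2).
\]
Fix $\delta_*$ with $\frac12+2C\delta_*\le2^{\kappa-1}$. By induction,
\begin{equation}\label{eq:bonds}
\delta_n\le D2^{-n(1-\kappa)},\qquad n_0\le n\le N,
\end{equation}
with $D=\delta_*2^{n_0(1-\kappa)}$. For $\z$ there is no quadratic term, and \eqref{eq:bonds} holds with $D$ a multiple of $K$. In both cases $K\le D\lesssim K^2$.

Let $A=\e^{-1}\log U^g$. Bonds were always split evenly. So $A$ is constant along each bond $b$ of level $n\ge n_0$, and $A(b)=\log U^g(b)$.

\emph{Step 3: line integrals.} Let $R$ be a row of $2^{n-m}$ plaquettes of level $n$, where $n>m\ge n_0$. Cut it into blocks $R'$ of $j$ plaquettes, where $j$ is a power of $2$ comparable to $2^{(n-m)/2}$. Any elements of the Lie algebra satisfy
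\[
\Big|\sum X_i\Big|\lesssim\Big|\prod e^{X_i}\Big|+\Big(\sum|X_i|\Big)^2 .
\]
This is trivial if $\sum|X_i|\ge1$, and follows by expanding the product otherwise. By \eqref{eq:rect} and \eqref{eq:bonds}, $|A(\partial R')|\lesssim D^22^{2n\kappa}(j^{1/2}2^{-n}+j^22^{-2n})$. Summing over the $2^{n-m}/j$ blocks gives
\begin{equation}\label{eq:row}
|A(\partial R)|\lesssim D^22^{-m}2^{2n\kappa}2^{-(n-m)/4}.
\end{equation}

Fix a dyadic interval $\mathcal I$ of length $2^{-m}$ and put $\phi(y)=A(\mathcal I\times\{y\})$. If $y\in2^{-m}\Z$, then $|\phi(y)|\le\delta_m$. If $y$ is an odd multiple of $2^{-n}$ with $n>m$, let $R^+$ and $R^-$ be the rows of level $n$ just above and below $\mathcal I\times\{y\}$. At each end, their vertical sides are the two halves of one bond of level $n-1$. These sides cancel in the difference, so
\[
2\phi(y)-\phi(y+2^{-n})-\phi(y-2^{-n})=A(\partial R^+)-A(\partial R^-).
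\]
By \eqref{eq:row} and induction on $n$,
\[
\sup_y|\phi(y)|\lesssim\delta_m+D^22^{-m}\sum_{n>m}2^{2n\kappa}2^{-(n-m)/4}\lesssim D^22^{-m(1-2\kappa)}.
\]
Every lattice interval is a union of at most $2^{n_0}$ dyadic intervals of length $2^{-n_0}$ and at most two of each smaller length. Vertical segments are treated in the same way. Therefore $|A|_{\gr}\lesssim2^{n_0}D^2\lesssim K^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $\mathcal Z$ be the group of $\Pi$-valued gauge fields with trivial plaquette holonomies. The families $(z_p)$ in \eqref{eq:density} are exactly the plaquette holonomies of $\Pi$-valued fields. So $\mu_N$ is the image of the probability measure on $\tilde G^{\bonds_N}/\mathcal Z$ with density proportional to $\prod_p\hk_{\e^2}(U(\partial p))$. Sample from this measure. Choose a representative $U$ whose two bonds of level $0$ lie in a fixed compact set.

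Let $R$ be a rectangle with sides of length at most $\frac12$. We merge the plaquettes inside $R$, and those outside $R$, by integrating out bonds with the semigroup property. This is the usual subdivision argument \cite{Lev}. It shows that $U(\partial R)$ has density
\[
\hk_{|R|}(x)\,\frac{\int_{G^2}\hk_{1-|R|}(x^{-1}ghg^{-1}h^{-1})\,\dd g\,\dd h}{\int_{G^2}\hk_1(ghg^{-1}h^{-1})\,\dd g\,\dd h}\lesssim\hk_{|R|}(x),
\]
where the commutator is computed with arbitrary lifts of $g$ and $h$. By \eqref{eq:gauss}, $\E|U(\partial R)|^q\lesssim_q|R|^{q/2}$. The bound extends to larger rectangles by cutting them into four.

There are at most $2^{4n}$ rectangles of level $n$, and $\sum_n2^{4n-n\kappa q}<\infty$ for large $q$. So the least $K$ for which the hypotheses of Lemma~\ref{lem:gauge} hold has moments bounded uniformly in $N$. Apply the lemma to the $\z$-component and the $L$-component of $U$, making measurable choices, and project to $G$.
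\end{proof}

\section{The invariant measure}\label{sec:invariant}

\subsection{Existence of the measure on gauge orbits}

\begin{proposition}\label{prop:existence}
There is a unique probability measure $\mu$ on $\OO$ with $\hol_*\mu=\hat\mu$. The function $x\mapsto\inf_{a\in x}|a|_\alpha$ has finite moments of all orders under $\mu$.
\end{proposition}

\begin{proof}
By \ref{F2} and the Lusin--Souslin theorem, $\hol$ is a Borel isomorphism onto a Borel subset of $\mathcal H$. Fix $q$. It is enough to find, for each small $T$, a compact set $\mathcal K\subset\Om$ of radius $O(T^{-1/2})$ with $\hat\mu(\hol\mathcal K)\ge1-O(T^q)$.

Start the lattice dynamic from the field $a^\e$ of Theorem~\ref{thm:gauge}, taken independent of the noise. By Lemma~\ref{lem:lattice_rev}, $\E f(U_T)=\hat\mu(f)$ for every cylinder function $f$ and all small $\e$. Outside an event of probability $O(T^q)+o(1)$, \eqref{eq:A=S} holds and gives
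\[
A_T=\Psi_T^{\circ,\e}+v^\e,\qquad v^\e=P_Ta^\e+Z^\e_T+w_T,\qquad|v^\e|_{1/2}\lesssim T^{-1/2}.
\]
The last bound uses \eqref{eq:smooth}, \eqref{eq:small} and Proposition~\ref{prop:errors}.

Extend $v^\e$ to $\T^2$ by bilinear interpolation. It then lies in a ball $\mathcal B$ of $C^{1/2}$ of radius $O(T^{-1/2})$, which is compact in $\Om$ by \ref{F1}. By \ref{F1} and Fernique's theorem, there is a compact set $\mathcal C\subset\Om$ of radius at most $T^{-1/2}$ that contains $\Psi_T^{\circ,0}$ with probability $1-O(T^q)$. Let $\mathcal K=\mathcal B+\mathcal C$.

By the last claim of Proposition~\ref{prop:convergence}, $A_T$ is within $o(1)$ of $\pi_\e\mathcal K$ in $|\cdot|_{\gr}$, with probability $1-O(T^q)-o(1)$. By \ref{H1}, $\hat\mu(f)\ge1-O(T^q)$ for every cylinder function $f\ge1_{\hol\mathcal K}$. Cylinder functions are dense in $C(\mathcal H)$ and $\hol\mathcal K$ is compact, so the claim follows.
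\end{proof}

\subsection{Reversibility}

\begin{proposition}\label{prop:reversible}
For $t\ge0$ and bounded measurable $f,g$, we have $\mu(gQ_tf)=\mu(fQ_tg)$ and $\mu(Q_tf)=\mu(f)$.
\end{proposition}

\begin{proof}
Let $T\le T_0$, and suppose first that $f,g$ are cylinder functions bounded by $1$. By Proposition~\ref{prop:existence}, the orbits that have no representative with $|a|_{\gr}\le T^{-\theta}$ lie in a set of measure $O(T^2)$. Corollary~\ref{cor:onestep} and Fatou's lemma then give $\limsup_\e\mu(|Q^\e_Tf-Q_Tf|)\lesssim T^2$, and likewise for $g$. By Lemma~\ref{lem:lattice_rev},
\begin{equation}\label{eq:almost}
|\mu(gQ_Tf)-\mu(fQ_Tg)|\lesssim T^2 .
\end{equation}
Cylinder functions form an algebra that generates the Borel sets of $\OO$. By approximation in $L^1(\mu+\mu Q_T)$, the estimate extends to all measurable $f,g$ bounded by $1$, with the same constant.

Now take $T=t/n$. Apply \eqref{eq:almost} to the pairs $(Q_{(n-k-1)T}f,\,Q_{kT}g)$ for $0\le k<n$, and add. This gives $|\mu(gQ_tf)-\mu(fQ_tg)|\lesssim t^2/n$, so $Q_t$ is symmetric.

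By \eqref{eq:minor} and Propositions~\ref{prop:continuum} and~\ref{prop:existence}, $\mu(1-Q_T1)\lesssim T^2$. By symmetry,
\[
\mu(1-Q_t1)=\sum_{k<n}\mu\big((Q_{kT}1)(1-Q_T1)\big)\lesssim t^2/n .
\]
So $Q_t1=1$ $\mu$-almost everywhere, and $\mu(Q_tf)=\mu(fQ_t1)=\mu(f)$.
\end{proof}

\subsection{Uniqueness and support}

As in \cite{HM}, we obtain the strong Feller property by compensating a change of initial condition with a shift of the noise. We can do this on the lattice, where it is elementary.

\begin{lemma}\label{lem:feller}
For $t>0$ and bounded measurable $f$, the function $Q_tf$ is continuous.
\end{lemma}

\begin{proof}
Let $T\le T_0$, let $a,b\in\Om$ satisfy $|a|_{\gr},|b|_{\gr}\le T^{-\theta}$, and let $|f|\le1$. We claim that
\begin{equation}\label{eq:TV}
|Q_Tf([a])-Q_Tf([b])|\lesssim T^2+T^{-1}|a-b|_{\gr}.
\end{equation}
The lemma follows by applying this to $Q_{t-T}f$, and letting first $b\to a$ and then $T\to0$. As before, it is enough to prove \eqref{eq:TV} for cylinder functions.

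On the lattice, \eqref{eq:mild} with $c=\bar c$ and $Z=0$ is a finite-dimensional SDE with polynomial drift and additive noise $W$. For $\lambda\in[0,1]$, let $A^\lambda$ be its solution started from $\pi_\e(a+\lambda(b-a))$. The process $B_t=A_t^{1-t/T}$ starts at $\pi_\e b$ and ends at $A^0_T$. It solves the same SDE with $W$ replaced by $W+\int_0^\cdot h_s\,\dd s$, where
\[
h_t=-T^{-1}\partial_\lambda A^\lambda_t\big|_{\lambda=1-t/T}.
\]
The process $h$ is adapted. On $\good$, Proposition~\ref{prop:local} and \eqref{eq:smooth} give $|h_t|_\infty\lesssim T^{-1}t^{-1/10}|a-b|_{\gr}$, and so $\int_0^T|h_t|_{L^2}^2\,\dd t\le CT^{-2}|a-b|_{\gr}^2$.

Switch $h$ off as soon as its integral exceeds this bound, or some $|A^\lambda|_{\gr}$ exceeds $T^{-\theta}+1$. This changes nothing on $\good$. By Girsanov's theorem and Pinsker's inequality, the laws of $W+\int h$ and $W$ on $[0,T]$ are then within $O(T^{-1}|a-b|_{\gr})$ in total variation. Hence
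\[
\big|\E[f(A^0_T);\good]-\E[f(A^1_T);\good]\big|\lesssim\PP(\good^c)+T^{-1}|a-b|_{\gr}.
\]
Letting $\e\to0$ and using \eqref{eq:compare} proves \eqref{eq:TV}.
\end{proof}

\begin{lemma}\label{lem:support}
Every invariant probability measure of $X$ on $\OO$ has full support.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\OO$ be open and non-empty, and let $a\in\Om$. Choose a smooth form $\phi$ with $[a+\phi]\in\mathcal O$. For small $T$, let $h$ be smooth, compactly supported, and equal to $(\partial_t-\Delta+1)(t\phi/T)$ for $t\in[0,1]$. Then $Ih_t=t\phi/T$, so $\tn{Ih}_T$ is bounded uniformly in $T$.

By Proposition~\ref{prop:continuum}, with probability tending to $1$ as $T\to0$, the solution driven by $\xi+h$ is alive at time $T$ and equals $P_Ta+\phi+\Psi^\circ_T+w_T$. By \ref{F1} and \eqref{eq:small}, this converges to $a+\phi$ in $\Om$ in probability. The laws of $\xi+h$ and $\xi$ are equivalent, so \eqref{eq:minor} gives $Q_T([a],\mathcal O)>0$ for all small $T$.

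Thus $\sum_{n\ge1}2^{-n}Q_{1/n}(\cdot,\mathcal O)$ is positive everywhere. Its integral against an invariant probability measure is the mass of $\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:global}]
Part (1) is Proposition~\ref{prop:existence}. By Proposition~\ref{prop:reversible}, $\mu$ is invariant and reversible. By Lemma~\ref{lem:support}, it has full support.

Suppose that $\mu'\ne\mu$ is another invariant probability measure. The positive and negative parts of $\mu-\mu'$ are invariant. After normalisation they give invariant probability measures $\mu_+$ and $\mu_-$, and a Borel set $E$ with $\mu_+(E)=1$ and $\mu_-(E)=0$. Then $Q_11_E$ equals $1$ $\mu_+$-almost everywhere and $0$ $\mu_-$-almost everywhere. This is impossible, since the function is continuous by Lemma~\ref{lem:feller} and both measures have full support by Lemma~\ref{lem:support}.

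Finally, $Q_t1$ is continuous and equals $1$ $\mu$-almost everywhere. So it equals $1$ everywhere, and $X$ does not explode.
\end{proof}

\end{document}
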